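\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\title{Vanishing cycles and the structure of ICIS maps to projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generically smooth flat families over $\PP^n$ whose fibres have at most ICIS. We classify those with irreducible canonically polarised fibres, when $n$ exceeds by at least two the dimension of the deformation space of every fibre: each is a product or comes from smoothing a weighted homogeneous ICIS. We also extend the Gaffney--Lazarsfeld ramification theorem to every relative dimension. For curves of genus $g\geq 2$ with a nonzero vanishing cycle, the largest Milnor number is at least $\min(n,2g)$, and this bound is sharp.
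\end{abstract}

\maketitle

\section{introduction}

The Riemann--Hurwitz formula tells us how much ramification a branched covering has. Over a projective space one can say more, because the ramification is forced to accumulate. Gaffney and Lazarsfeld \cite{GL} proved that an irreducible normal covering of $\PP^n$ of degree $e$ has a point where at least $\min(e,n+1)$ sheets meet. For small degree even the equations are determined: a smooth triple covering of $\PP^n$, $n\geq 4$, is a divisor in a line bundle \cite{La}. This paper proves theorems of both kinds for maps with fibres of positive dimension.

Let $N$ be a connected complex manifold of dimension $n$. By an \emph{ICIS map} we mean a flat holomorphic map $f:M\to N$ whose fibres $F_y$ have pure dimension $l$ and at most isolated complete intersection singularities, and whose general fibre $F$ is smooth. The space $M$ may be singular. We write $\mu_f(x)$ for the Milnor number of the fibre at $x$. For smooth $M$, Liao \cite{Liao} recently proved Ohmoto's conjectural Riemann--Hurwitz formula
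\[
(-1)^lc_*(\mu_f)=-c(f^*TN)\cdot\sum_{i>l}c_i(TM-f^*TN)\cap[M].
\]
This computes the Chern class of the function $\mu_f$. We ask which values the function must take, and which maps $f$ exist, when $N=\PP^n$.

There is a standard supply of examples, going back to Pinkham \cite{Pi}. Give positive integer weights $w_i$ to variables $z_1,\dots,z_{l+c}$, and weight $1$ to $y_0,\dots,y_n$. Let $P_1,\dots,P_c\in\C[z]$ be weighted homogeneous polynomials defining an ICIS $X_P\subset\C^{l+c}$. Choose weighted homogeneous $Q_j\in\C[y,z]$ with $Q_j(0,z)=P_j(z)$, and put
\begin{equation}\tag{$\ast$}
M_Q=\{Q_1=\dots=Q_c=0\}\subset \operatorname{Tot}\big(\OO_{\PP^n}(w_1)\oplus\dots\oplus\OO_{\PP^n}(w_{l+c})\big).
\end{equation}
The fibres of $M_Q\to\PP^n$ are the deformations of $X_P$ by terms of lower weight specified by $Q$. Our main theorem says that for large $n$ nothing essentially different occurs.

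\begin{mainthm}
Let $f:M\to\PP^n$ be a projective ICIS map of relative dimension $l\geq 1$ whose fibres are irreducible and have ample dualising sheaf. Let $d$ be the largest dimension of the Kuranishi space of a fibre, and assume $n\geq d+2$. Then either $M\cong\PP^n\times F$ over $\PP^n$, or there is a singular fibre $F_0$ with the following properties.
\begin{enumerate}[(i)]
\item There is a flat projective $\C^*$-equivariant family $\XX\to\C^{n+1}$ with central fibre $F_0$ such that $M\cong(\XX\setminus F_0)/\C^*$ over $\PP^n$.
\item For some $P$ and $Q$ as in $(\ast)$, $X_P$ is a Zariski open subset of $F_0$, and $M_Q$ is a Zariski open subset of $M$ which is dense in every fibre.
\item If $l=1$, then $X_P$ is a monomial curve and $M\setminus M_Q$ is a section of $f$ consisting of smooth points of the fibres.
\end{enumerate}
\end{mainthm}

Our second theorem needs neither a polarisation nor a bound on the number of moduli. For $x\in M$, let $V_x\subset \widetilde H_l(F;\Q)$ be the image of the reduced homology of the Milnor fibre at $x$. It is well defined up to monodromy, and $\dim V_x\leq\mu_f(x)$. Let $b(f)$ be the largest dimension of the span of the monodromy orbit of a single $V_x$.

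\begin{theorem}\label{thm:GL}
Let $f:M\to\PP^n$ be a proper ICIS map of any relative dimension $l\geq 0$. Let $k\geq1$ and let $Z$ be an irreducible component of $\{\mu_f\geq k\}$.
\begin{enumerate}[(i)]
\item $\dim Z\geq n-k$.
\item $Z$ contains a point $x$ such that $\mu_f(x)\geq n$, or $V_x$ is invariant under the whole monodromy group.
\end{enumerate}
Moreover, $\max\mu_f\geq\min(n,b(f))$.
\end{theorem}

When $l=0$ and $M$ is irreducible, a nonzero $V_x$ is invariant only if all the sheets meet at $x$. So this case is the theorem of Gaffney and Lazarsfeld. For curves we obtain an equally explicit statement.

\begin{theorem}\label{thm:curves}
Let $f:M\to\PP^n$ be a proper ICIS map whose general fibre is a connected curve of genus $g\geq2$. If $V_x\neq0$ for some $x$, then
\[
\max\mu_f\geq\min(n,2g).
\]
\end{theorem}

\begin{corol}\label{cor:curves}
Let $f:M\to\PP^n$ be a projective ICIS map whose fibres are irreducible curves of arithmetic genus $g\geq2$, and which is not a product. Assume $n\geq 3g$, or assume $\mu_f\leq 2n/3$ everywhere. Then $M$ is the union of a section and a family $(\ast)$, where $X_P$ is a complete intersection monomial curve with $\delta$-invariant $g$.
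\end{corol}

\begin{proof}
The Kuranishi space of $F_y$ has dimension $3g-3+\dim\Aut F_y$, and $\dim\Aut F_y\leq1$ by Remark \ref{rem:aut}. So the main theorem applies when $n\geq3g$.

Assume now $\mu_f\leq 2n/3$. A smooth family of curves of genus $g\geq 2$ over $\PP^n$ is a product, so some fibre is singular. Since this fibre is irreducible, the first homology of its Milnor fibres injects into $H_1(F;\Q)$. Theorem \ref{thm:curves} gives $2g\leq 2n/3$, that is, $n\geq 3g$.
\end{proof}

\begin{example}
Take
\[
z_2^2=z_1^{2g+1}+a_2(y)z_1^{2g-1}+\dots+a_{2g+1}(y)
\]
with $a_i$ a general form of degree $2i$, and add the section at infinity. Having a root of multiplicity $k+1$ is a condition of codimension $k$, so $\mu_f\leq\min(n,2g)$. Hence Theorem \ref{thm:curves} is sharp for all $n$ and $g$. We do not know the optimal bound on $n$ in the main theorem.
\end{example}

The key step for the main theorem is a splitting criterion (Proposition \ref{prop:split}): whether a vector bundle on $\PP^n$ splits can be tested on one arbitrary surface. We apply it to the pluricanonical direct images, on a surface over which all fibres are isomorphic. The ICIS hypothesis makes the automorphism group of that fibre small enough. The key step for Theorems \ref{thm:GL} and \ref{thm:curves} is to view $x\mapsto V_x$ as a map to a pseudoconvex Riemann domain.

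\begin{remark}
The closest earlier results known to us are \cite{GL,La} and the extension of \cite{GL} to homogeneous spaces in \cite{Tu}. All concern finite maps. Our induction on the Milnor number follows the pattern of \cite{GL}, with the Levi problem in place of the Fulton--Hansen theorem. For hypersurface singularities $\mu$ is a length, and purity for lengths is known; see for instance \cite[Lemma 4.11]{Sv}. Hyperbolicity theorems such as \cite{VZ} force a family to have singular fibres, but do not say how singular. Turning the Harder--Narasimhan filtrations of direct images into a degeneration of the fibre is an idea from K-stability, see \cite{XZ}.
\end{remark}

\section{preliminaries}

\subsection{Vanishing cycles}\label{ss:van}
The basic reference for this subsection is \cite{Lo}. Homology is reduced and has rational coefficients. We denote the Milnor fibre at $x$ by $\Phi_x$.
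\begin{enumerate}[(V1)]
\item The sets $\{\mu_f\geq k\}$ are closed and analytic. The critical locus $C(f)=\{\mu_f\geq1\}$ is empty or of pure dimension $n-1$, and $f|_{C(f)}$ has discrete fibres. For proper $f$, the discriminant $D=f(C(f))$ is therefore empty or a hypersurface.
\item For $x'$ near $x$, the inclusion $\Phi_{x'}\subset\Phi_x$ is injective on $\widetilde H_l$.
\item Near any point, $f$ is induced from a good representative $\varphi:X\to B$ of a versal deformation. Here $B$ is a ball, $C(\varphi)\to B$ is finite, and $\varphi$ is versal at each of its points. In a versal deformation the vanishing cycles span the homology of the Milnor fibre, and up to sign they form one monodromy orbit.
\end{enumerate}

For $y\notin D$ near $f(x)$, the fibre $F_y$ contains a copy of $\Phi_x$. Thus $V_x$ is the germ at $f(x)$ of a sub-local system of $\widetilde H_l(F_y)$ on the complement of $D$. By (V2), for $x'$ near $x$,
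\begin{equation}\label{eq:V}
V_{x'}\subset V_x,\quad\text{with equality if }\mu_f(x')=\mu_f(x).
\end{equation}

\subsection{Riemann domains}
A Riemann domain over $N$ is a connected Hausdorff manifold $\Omega$ with a local biholomorphism to $N$. We call it \emph{pseudoconvex} if, for every polydisc $\Delta$ embedded as an open subset of $N$ and every Hartogs figure $H\subset\Delta$, each section of $\Omega$ over $H$ extends over $\Delta$. By \cite{DG} this agrees with the other notions of local pseudoconvexity. We use the following results.
\begin{enumerate}[(S1)]
\item A pseudoconvex Riemann domain over a Stein manifold is Stein \cite{DG}. One over $\PP^n$ is Stein or is $\PP^n$ itself \cite{Fu,Ta}.
\item If $D\subset\Delta$ is a hypersurface, the envelope of holomorphy of $H\setminus D$ is $\Delta\setminus D$ \cite{GR,Dl}. Hence every holomorphic map from $H\setminus D$ to a Stein manifold extends to $\Delta\setminus D$.
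\item A connected unramified covering of a Stein manifold is Stein \cite{St}.
\end{enumerate}

\subsection{Vector bundles}
We identify Chern classes on $\PP^n$, $n\geq 2$, with numbers.
\begin{enumerate}[(B1)]
\item A slope stable torsion free sheaf $\mathscr G$ of rank $r$ on $\PP^n$ satisfies Bogomolov's inequality $2\ch_2(\mathscr G)\leq c_1(\mathscr G)^2/r$. If equality holds, then $\mathscr G=\mathscr G^{\vee\vee}$ outside codimension $3$, and $\mathscr G^{\vee\vee}$ is a projectively flat bundle \cite{BS}. Since $\PP^n$ is simply connected and $\mathscr G$ is stable, $\mathscr G^{\vee\vee}$ is then a line bundle.
\item (Horrocks) A vector bundle on $\PP^n$ is a sum of line bundles if its restriction to some plane is \cite{OSS}.
\item Let $p:X\to C$ be a surjective morphism with connected fibres from a projective manifold to a smooth curve. Then $p_*\omega_{X/C}^{k}$ is nef for all $k\geq1$ \cite{Ka}.
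\item If $L$ is nef and big on a smooth projective surface, then $H^1(L^{-1})=0$ \cite[Theorem 4.3.1]{PAG}.
\end{enumerate}

\section{Milnor numbers of maps to projective space}

\subsection{The domain of locally invariant objects}
Let $D\subset N$ be a hypersurface and let $j:N\setminus D\to N$ be the inclusion. Let $\LL$ be a locally constant sheaf of countable sets on $N\setminus D$. Denote by $\Omega(\LL)$ the \'etal\'e space of $j_*\LL$. Its points over $y$ are the elements of a nearby stalk of $\LL$ fixed by the local monodromy at $y$. It is Hausdorff, because $D$ does not disconnect any connected open set.

\begin{lemma}\label{lem:stein}
Every component of $\Omega(\LL)$ is a pseudoconvex Riemann domain over $N$.
\end{lemma}

\begin{proof}
A section over a Hartogs figure $H\subset\Delta$ is a section $\sigma$ of $\LL$ over the connected set $H\setminus D$. It takes values in one component of the covering of $\Delta\setminus D$ defined by $\LL$. This component is Stein by (S3). By (S2), $\sigma$ extends holomorphically to $\Delta\setminus D$. The extension is a section by the identity theorem.
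\end{proof}

\begin{corol}\label{cor:compact}
Let $N=\PP^n$. Let $Z$ be a compact irreducible analytic space and $Z\to\PP^n$ a nonconstant holomorphic map. Every continuous lift $Z\to\Omega(\LL)$ is induced by a global section of $\LL$.
\end{corol}

\begin{proof}
The lift is holomorphic and nonconstant, so the component containing its image is not Stein. By (S1) this component is $\PP^n$.
\end{proof}

\subsection{Purity of the Milnor number}

\begin{proposition}\label{prop:purity}
Let $f:M\to N$ be an ICIS map, let $Z\subset C(f)$ be an irreducible analytic subset, and let $k$ be the generic value of $\mu_f$ on $Z$. Then $Z\cap\{\mu_f>k\}$ is empty or has pure codimension one in $Z$.
\end{proposition}

\begin{proof}
Let $\varphi:X\to B$ be as in (V3). We first show that $\Sigma=\{\mu_\varphi=k\}$ is Stein. Let $\LL$ be the sheaf of $k$-dimensional subspaces of the homology of the smooth fibres of $\varphi$. By (V2), $\dim V_x=\mu_\varphi(x)$ for all $x\in X$. By \eqref{eq:V}, the map
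\[
\psi:\Sigma\to\Omega(\LL),\qquad x\mapsto(\varphi(x),V_x)
\]
is continuous, hence holomorphic. Its fibres are finite.

To see that $\psi$ is proper, suppose $\psi(x_\nu)\to(y,A)$. Since $C(\varphi)\to B$ is finite, we may assume $x_\nu\to x\in C(\varphi)$. For large $\nu$, the germ of $A$ at $\varphi(x_\nu)$ is $V_{x_\nu}$. Therefore $A\subset V_x$, and $A$ contains a vanishing cycle of $x$, namely any vanishing cycle of $x_\nu$. The subspace $A$ is invariant under the local monodromy at $y$. This group acts on $V_x$ as the full monodromy group of the singularity $x$, because removing the other branches of the discriminant is surjective on fundamental groups. By (V3), $A=V_x$. Hence $x\in\Sigma$. So $\psi$ is finite, and $\Sigma$ is Stein by Lemma \ref{lem:stein} and (S1).

Now take a point of $Z$ and a small Stein neighbourhood $Z'$ of it in $Z$. By (V3) there is a holomorphic map $\gamma:Z'\to X$, for a suitable $\varphi$, with $\mu_f=\mu_\varphi\circ\gamma$. Then $\gamma^{-1}(\Sigma)$ is closed in $Z'\times\Sigma$, so it is Stein. Its complement in $Z'$ is a nowhere dense analytic set. By the Riemann extension theorem on the normalisation of $Z'$, this complement has no component of codimension at least two.
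\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
For $k=1$, (i) is (V1). A component of $\{\mu_f\geq k+1\}$ lies in a component of $\{\mu_f\geq k\}$, and has codimension at most one in it by Proposition \ref{prop:purity}. So (i) follows by induction.

For (ii), suppose $\mu_f<n$ on $Z$. If $\mu_f$ is not constant on $Z$, pass to a component of the locus where it exceeds its generic value, and repeat. By (i) and Proposition \ref{prop:purity}, the dimension plus the generic value is at least $n$ at every stage. We arrive at
\begin{equation}\label{eq:Z}
\text{a compact irreducible $Z'\subset Z$, $\dim Z'\geq1$, with $\mu_f|_{Z'}$ constant.}
\end{equation}
Let $\LL$ be the sheaf of subspaces of $\widetilde H_l(F_y)$. By \eqref{eq:V}, $x\mapsto(f(x),V_x)$ is a continuous lift of the finite map $f|_{Z'}$. By Corollary \ref{cor:compact}, $V_x$ is the germ of a global sub-local system $V$ for $x\in Z'$. This proves (ii).

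Finally, suppose $\mu_f<n$ everywhere and let $x_1\in C(f)$. Apply the above to $k=\mu_f(x_1)$ and a component $Z$ through $x_1$. The set $Z^\circ=Z\cap\{\mu_f=k\}$ is connected and dense in $Z$. By \eqref{eq:V}, the condition $V_{x'}\subset V$ is open and closed on $Z^\circ$, and it holds near $Z'$. Hence $V_{x_1}\subset V$. So $V$ contains the monodromy orbit of $V_{x_1}$, while $\dim V\leq\mu_f(x)$ for $x\in Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Suppose $\mu_f<n$ everywhere. By the previous proof there is a $Z'$ as in \eqref{eq:Z} with $V_x\neq0$ for $x\in Z'$. Let $\beta_x$ be the set of isotopy classes of those components of $\partial\Phi_x$ which do not bound a disc in the nearby smooth fibre. It is invariant under the local monodromy at $f(x)$.

For $x'\in Z'$ near $x\in Z'$, the inclusion of connected surfaces $\Phi_{x'}\subset\Phi_x$ is a rational homology equivalence. Hence each component of the complement meets both $\partial\Phi_{x'}$ and $\partial\Phi_x$, and their Euler characteristics add up to zero. So they are annuli and $\beta_{x'}=\beta_x$. We can therefore apply Corollary \ref{cor:compact} to the sheaf of finite sets of isotopy classes of simple closed curves. It shows that $\beta_x$ is invariant under the whole monodromy group in the mapping class group.

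Suppose $\beta_x\neq\emptyset$. Pull back $f$ to a general arc through $f(x)$, and take a semistable model dominating it after a base change. The components of $\partial\Phi_x$ are isotopic to vanishing circles of nodes of this model, namely the nodes over $x$ on the strict transforms of the branches of the fibre. One of these circles is essential, so the stable limit is singular. Thus $f$ is not isotrivial, and neither is its restriction to a general line. But the monodromy of a non-isotrivial family of smooth curves over an algebraic curve preserves no nonempty system of disjoint essential circles \cite{Sh,Mc}. This is a contradiction.

So every component of $\partial\Phi_x$ bounds a disc. None of these discs contains $\Phi_x$, since $V_x\neq0$. Hence $F$ is the union of $\Phi_x$ and discs, and $\mu_f(x)=b_1(\Phi_x)\geq2g$.
\end{proof}

\section{The structure of canonically polarised maps}

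\subsection{A splitting criterion}

\begin{proposition}\label{prop:split}
Let $E$ be a vector bundle on $\PP^n$. Let $Y$ be a smooth connected projective surface, let $\rho:Y\to\PP^n$ be generically finite onto its image, and put $h=c_1(\rho^*\OO(1))$. Suppose $\rho^*E$ has a filtration by subbundles whose quotients are line bundles $L_i$ numerically equivalent to $a_ih$, with $a_i\in\Q$. Then $E$ is a sum of line bundles.
\end{proposition}

\begin{proof}
Renumber so that $a_1\geq\dots\geq a_r$. Pulling back to $Y$ gives
\[
c_1(E)=\sum a_i,\qquad 2\ch_2(E)=\sum a_i^2.
\]

We claim that a subsheaf of $E$ of rank $s$ has degree $e\leq a_1+\dots+a_s$. Its determinant gives a nonzero section $\sigma$ of $(\wedge^sE)(-e)$. Let $j$ be the order of vanishing of $\sigma$ at a general point of $\rho(Y)$. The $(j-1)$-jet of $\sigma$ vanishes at every point of $\rho(Y)$. So its $j$-jet pulls back to a nonzero section of
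\[
\rho^*\big(\operatorname{Sym}^j\Omega^1_{\PP^n}\otimes(\wedge^sE)(-e)\big).
\]
Since $\Omega^1_{\PP^n}$ is a subbundle of $\OO(-1)^{n+1}$, some $L_{i_1}\otimes\dots\otimes L_{i_s}\otimes\rho^*\OO(-e-j)$ with distinct indices has a nonzero section. Intersecting with the nef and big class $h$ proves the claim.

Refine the Harder--Narasimhan filtration of $E$ to one with stable torsion free quotients $\mathscr G_\nu$. Let $b_1\geq\dots\geq b_r$ be their slopes, each repeated according to the rank. By the claim,
\[
b_1+\dots+b_s\leq a_1+\dots+a_s
\]
when $s$ is the rank of a step of the filtration. By concavity of the right hand side this holds for all $s$, and for $s=r$ it is an equality. Summation by parts gives
\[
\sum a_i^2-\sum b_i^2\geq2\sum b_i(a_i-b_i)\geq0.
\]
On the other hand, (B1) gives
\[
\sum a_i^2=\sum_\nu2\ch_2(\mathscr G_\nu)\leq\sum b_i^2.
\]
So equality holds in (B1) for every $\nu$, and each $\mathscr G_\nu$ is a line bundle outside codimension $3$. On a general plane $E$ is then an iterated extension of line bundles, hence split. We conclude by (B2).
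\end{proof}

\subsection{Automorphisms of the fibres}
Given a $\C^*$-action $\lambda$, we say that a tensor $\sigma$ has weight $j$ if $\lambda(\tau)^*\sigma=\tau^j\sigma$. The assertion on derivations in the next proof also follows from the description of vector fields on a weighted homogeneous ICIS in \cite{Al}.

\begin{lemma}\label{lem:aut}
Let $F_0$ be an irreducible projective variety of dimension $l\geq1$ with at most ICIS and with $\omega=\omega_{F_0}$ ample. Suppose the linear algebraic group $G=\Aut^0F_0$ is not unipotent. Then there is a subgroup $\lambda\cong\C^*$ of $G$ with the following properties.
\begin{enumerate}[(i)]
\item Let $\omega^m$ be very ample and let $s$ be a section of lowest weight. Then $\{s\neq0\}=\Spec A$, where $A=\bigoplus_{j\geq0}A_j$ and $A_0=\C$, and the vertex $x$ is a singular point.
\item $G=U\rtimes\lambda$, where $U$ is unipotent and $\operatorname{Lie}U$ has only positive weights.
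\end{enumerate}
\end{lemma}

\begin{proof}
Choose any subgroup $\lambda\cong\C^*$. It has at least two weights on $H^0(\omega^m)$. After inverting $\lambda$ if necessary, the lowest weight is negative. The ring $A$ has nonnegative weights by the choice of $s$. At a smooth fixed point of $\Spec A$, the fibre of $\omega$ would therefore have nonnegative weight. This is impossible, since $s$ generates $\omega^m$ there. So the irreducible fixed locus $\Spec A_0$ consists of singular points, and is one point $x$. This proves (i). It also shows that $\omega$ is generated on $\Spec A$ by an element $\eta$ of negative weight.

Let $\theta$ be the Euler derivation of $A$. For (ii) it suffices to show that a homogeneous derivation $v$ of weight $\leq0$ is a constant multiple of $\theta$. Indeed, $\operatorname{Lie}G$ is then the sum of $\C\theta$ and its part of positive weight, which acts nilpotently in every representation.

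Let $l\geq2$. The contraction $\iota_\theta\iota_v\eta$ is an $(l-2)$-form of negative weight on the smooth variety $\Spec A\setminus\{x\}$. For an ICIS, $\Omega_A^{l-2}$ has depth at least $2$ at $x$ \cite{Gr}. So this form extends to an element of $\Omega^{l-2}_A$, a module with no negative weights. Hence it vanishes, and $v=a\theta$ with $a$ regular away from $x$. Since $A$ is normal, $a\in A$. Having weight $\leq 0$, it is constant.

Let $l=1$. Then $A$ is spanned by the monomials $u^\gamma$, with $\gamma$ in a numerical semigroup $\Gamma\neq\mathbb N$, and $v$ is a multiple of $u^{1-r}\partial_u$ with $r\geq0$. If $v\neq0$ and $r>0$, then $\gamma-r\in\Gamma$ for every nonzero $\gamma\in\Gamma$. This forces $r=1$ and $\Gamma=\mathbb N$, a contradiction.
\end{proof}

\begin{remark}\label{rem:aut}
If $l=1$ and $\omega$ is ample, then $\dim\Aut F_0\leq1$. Otherwise the normalisation is $\PP^1$, only one of its points lies over the singular locus, and $G$ is the full stabiliser of that point. Then $A$ is stable under $u^2\partial_u$, so $\Gamma=\{0,e,e+1,\dots\}$. This semigroup is Gorenstein only for $e\leq2$, and then $\omega$ is not ample.
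\end{remark}

\begin{lemma}\label{lem:persist}
Let $\XX\to\C^{n+1}$ be a flat projective $\C^*$-equivariant family, where the coordinates $y_i$ have weight $1$. Let $x$ be a fixed point at which the central fibre is a singular ICIS of positive dimension. If the cotangent space of the central fibre at $x$ has only negative weights, then every fibre is singular.
\end{lemma}

\begin{proof}
Write $\widehat\OO_{\XX,x}=\C[[y,z]]/(Q_1,\dots,Q_c)$ with $c\geq 1$, where $z_i$ has weight $-w_i<0$, $Q_j$ has weight $-d_j<0$, and $Q_j(0,z)\in(z)^2$. Let $d_1$ be the largest $d_j$. Each $z_i$ occurs in some $Q_j(0,z)$, because the singularity is isolated. Hence $w_i<d_1$ for all $i$. Comparing weights, every $Q_j$ lies in $(z)$ and $Q_1$ lies in $(z)^2$. So the formal section $z=0$ lies in the critical locus. The critical locus therefore dominates $\C^{n+1}$, and its image is closed.
\end{proof}

\subsection{Proof of the main theorem}
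Choose a fibre $F_0$ with $\dim\Aut F_0$ maximal, and let $G=\Aut^0F_0$. Fix $m$ so large that $\omega_f^m$ is relatively very ample, its positive powers have no higher cohomology on the fibres, and the ring
\[
K=\bigoplus_{k\geq0}K_k,\qquad K_k=H^0(F_0,\omega^{km}),
\]
is generated in degree one. The sheaves $E_k=f_*\omega_f^{km}$ are vector bundles compatible with base change, and $M=\Proj\bigoplus E_k$. If all the $E_k$ are trivial over a connected projective variety, then their multiplication is constant, so $f$ is a product there.

\textit{Step} 1: \emph{an isotrivial surface.} Let $W=\{y\in\PP^n : F_y\cong F_0\}$. Consider the orbit of the $m$-canonically embedded $F_0$ in the Hilbert scheme. Its boundary points have stabilisers of larger dimension, so they are not fibres of $f$. Hence $W$ is Zariski closed. Locally $W$ contains the central fibre of the classifying map to the Kuranishi space of $F_0$. Thus $\dim W\geq n-d\geq2$.

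Let $\rho:Y\to W$ be a resolution of an irreducible surface in $W$. The frame bundle of $\rho^*E_1$ maps to the orbit, so the family over $Y$ is associated with a principal $\Aut F_0$-bundle. After replacing $Y$ by a finite \'etale covering, it is associated with a principal $G$-bundle $\mathscr P$. We have $\rho^*E_k=\mathscr P\times^GK_k$, compatibly with products.

If $G$ is unipotent (possibly trivial), then $\rho^*E_k$ is an iterated extension of copies of $\OO_Y$. By Proposition \ref{prop:split}, $E_k$ splits. Its summands have degree $\leq 0$ and total degree $0$, so it is trivial. Then $f$ is a product. From now on we assume $G=U\rtimes\lambda$ as in Lemma \ref{lem:aut}. In particular $F_0$ is singular.

\textit{Step} 2: \emph{the direct images split.} Let $K_{k,j}\subset K_k$ be the subspace of weight $j$. The subspaces $K_{k,\geq j}$ are $G$-invariant. They define a filtration of $\rho^*E_k$ with quotients $K_{k,j}\otimes T^{j}$, where $T$ is the line bundle associated with weight one. We claim that
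\[
T\equiv th\quad\text{for some } t\in\Q\setminus\{0\}.
\]
Since $\rho^*\det E_k$ is a power of $T$, it suffices to find $k$ with $\deg E_k\neq0$.

Suppose there is none, and let $\ell\subset\PP^n$ be a general line. The variety $M_\ell=f^{-1}(\ell)$ is a local complete intersection with isolated singularities and dimension at least $2$, so it is normal and Gorenstein. Let $\widetilde M_\ell$ be a resolution which is an isomorphism over the smooth locus. The direct image of $\omega^{km}_{\widetilde M_\ell/\ell}$ is a subsheaf of full rank of $E_k|_\ell$, and it is nef by (B3). As $E_k|_\ell$ has degree zero, it is trivial. Hence $f$ is a product over $\ell$. But $\ell$ meets the discriminant by (V1), while its general point has a smooth fibre. This proves the claim.

By Proposition \ref{prop:split}, every $E_k$ is a sum of line bundles.

\textit{Step} 3: \emph{extension over the vertex.} Put $S=\C[y_0,\dots,y_n]$ and
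\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k=\bigoplus_{e\in\mathbb Z}H^0(\PP^n,E_k(e)),
\]
where the summand indexed by $e$ is given weight $e$. Each $R_k$ is a graded free $S$-module. Let $E_k^{\geq a}\subset E_k$ be the sum of the summands of degree at least $a$. This filtration is multiplicative, and its quotients have the form $\overline R_{k,a}\otimes\OO(a)$ for vector spaces $\overline R_{k,a}$. The maps $H^0(E_k(-a))\to \overline R_{k,a}$ identify $R/(y)R$ with $\bigoplus \overline R_{k,a}$. So $R/(y)R$ is the associated graded ring of the filtration $E^{\geq a}$ at any one point of $\PP^n$. We compute it at a point of $\rho(Y)$.

On $Y$ there is no nonzero map from a line bundle to one of smaller $h$-degree. Hence a bundle has at most one filtration whose quotients are sums of line bundles of equal $h$-degree, with these degrees strictly decreasing.

If $t>0$, it follows that $\rho^*E_k^{\geq a}$ is the subbundle defined by $\bigoplus_{tj\geq a}K_{k,j}$.

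If $t<0$, then $H^1(Y,T^j)=0$ for $j>0$ by (B4). The weight filtration of $U$ has vector groups as quotients, and their associated bundles are sums of such $T^j$. Lifting a section through these quotients one at a time reduces $\mathscr P$ to $\lambda$. So $\rho^*E_k=\bigoplus_jK_{k,j}\otimes T^j$, compatibly with products. Again $\rho^*E_k^{\geq a}$ is defined by $\bigoplus_{tj\geq a}K_{k,j}$.

In both cases the filtration of $K$ comes from a grading of the ring $K$. Therefore
\begin{equation}\label{eq:vertex}
R/(y)R\cong K,\quad\text{and $K_{k,j}$ has weight $-tj$ in $R/(y)R$.}
\end{equation}
By the graded Nakayama lemma, $R$ is generated by $R_1$ over $S$. Thus $\XX=\Proj R\to\C^{n+1}$ is flat, projective and equivariant. Its central fibre is $F_0$, and over $\C^{n+1}\setminus0$ it is the pull-back of $M$. This proves (i).

\textit{Step} 4: \emph{the equations.} Let $s\in K_1$, $A$ and $x$ be as in Lemma \ref{lem:aut}. If $t>0$, then by \eqref{eq:vertex} the new weights on the cotangent space at $x$ are negative. Lemma \ref{lem:persist} then contradicts the smoothness of the general fibre. So $t<0$.

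Lift $s$ to a homogeneous $\tilde s\in R_1$, and write $\{\tilde s\neq0\}=\Spec\widetilde A\subset\XX$. The element $\tilde s$ has lowest weight in $R_1$. Hence $\widetilde A$ is a nonnegatively graded flat $S$-algebra with $\widetilde A/(y)\widetilde A=A$. In particular it is free over $S$, so $\Spec\widetilde A$ meets every fibre.

Since $A$ is a graded ICIS, we have $A=\C[z]/(P_1,\dots,P_c)$ with variables of positive weight and a weighted homogeneous regular sequence $P$. Homogeneous lifts of the $z_i$ generate $\widetilde A$ over $S$. By flatness and the graded Nakayama lemma, the $P_j$ lift to homogeneous generators $Q_j$ of the ideal of relations. Removing the central fibre of $\Spec\widetilde A$ and dividing by $\C^*$ gives an open subset $M_Q\subset M$. It is dense in every fibre, because the fibres are irreducible. This proves (ii).

\textit{Step} 5: \emph{curves.} If $l=1$, then $A$ is a monomial curve and $F_0\setminus\Spec A$ is one fixed point $x'$, whose cotangent weights are negative. By Lemma \ref{lem:persist}, $x'$ is a smooth point of $F_0$. Choose formal coordinates $(y,u)$ on $\XX$ at $x'$, with $u$ of negative weight. The divisor $\{\tilde s=0\}$ has a homogeneous local equation restricting to some $u^q$ at $y=0$. Comparing weights, this equation is $u^q$ times a unit. So near $x'$ the reduced divisor is a section through smooth points of the fibres. The divisor is invariant and finite over $\C^{n+1}$, so all its points flow to $x'$, and the same description holds everywhere. This proves (iii). \qed

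\end{document}
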